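\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[breaklinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\td}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand\Re{\operatorname{Re}}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}

\begin{document}

\title[Exponential decay of geodesic periods]{An elementary proof of the exponential decay of geodesic periods on hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"ollers and {\O}rsted used representation theory to bound the Fourier coefficients of an automorphic form along a compact geodesic cycle in a hyperbolic manifold. We derive their bound from a first order differential inequality and a packing argument. For surfaces the bound needs an additional logarithm, and we show by an example that this logarithm cannot be removed.
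\end{abstract}

\maketitle

\section*{Introduction}

The classical bound of Hecke and Hardy for the Fourier coefficients of a cusp form is obtained by applying Parseval's identity on a long horocycle. In this paper we show that the same principle gives the estimates of J.~M\"ollers and B.~{\O}rsted~\cite{MO} for periods over compact geodesic cycles. The horocycle is replaced by a wide tube around the cycle. Neither representation theory nor special functions are needed.

\subsection{Periods over geodesic cycles}

Throughout, $Y$ is a complete connected hyperbolic $n$-manifold, possibly of infinite volume, and $Y'\subseteq Y$ is a closed connected totally geodesic submanifold of dimension $m$, where $0<m<n$. We write $\Delta$ and $\Delta'$ for their non-negative Laplacians. Fix an automorphic form, that is, a function $\phi\in C^\infty(Y)\cap L^2(Y)$ with $\Delta\phi=\lambda\phi$ for some $\lambda\geq0$. Choose an orthonormal basis $(\phi_j)_{j\geq0}$ of $L^2(Y')$ with $\Delta'\phi_j=\lambda_j\phi_j$, and put
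\begin{equation*}
 c_j=\int_{Y'}\phi|_{Y'}\cdot\overline{\phi_j},\qquad \mu_j=\sqrt{\lambda_j},\qquad b_j=|c_j|^2e^{\pi\mu_j}.
\end{equation*}

\subsection{The main estimate}

The result to be proved is the following:

\begin{thmalph}\label{thm:Main}
For some $C>0$ and all $T\geq1$,
\begin{equation*}
 \sum_{\lambda_j\leq T}b_j\leq
 \begin{cases}
  C\,T^{\frac{2n-m-3}{2}} & \text{if }n\geq3,\\
  C\,(1+\log T) & \text{if }n=2.
 \end{cases}
\end{equation*}
\end{thmalph}

For $n\geq3$ this is exactly the main theorem of \cite{MO}. For $n=2$ the exponent $\frac{2n-m-3}{2}$ is zero, and the theorem as stated in the arXiv version of \cite{MO} asserts that $\sum_jb_j<\infty$. \emph{That assertion is false.} In Appendix~\ref{sec:Surfaces} we give a compact surface and an automorphic form for which the sum has order $\log T$. Theorem~\ref{thm:Main} thus contains the original statement in every dimension in which it holds, and its optimal replacement in dimension two.

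\subsection{Relation to other results}

The proof in \cite{MO} follows the method of Bernstein--Reznikov~\cite{BR04}. It combines a multiplicity one theorem for invariant bilinear forms on principal series, the evaluation of a model form through Bessel and hypergeometric integrals, and a construction of test functionals. Reznikov~\cite{Rez04} had treated closed geodesics on surfaces in this way. M\"ollers--Su~\cite{MS} extended the method to all locally symmetric spaces of rank one, and they also control the dependence on $\lambda$, which we keep fixed.

Our argument is modelled on the Hecke--Hardy bound; see \cite[Chapter~3]{Iwa02} for the case of Maass forms. Separation of variables around a closed geodesic is classical (see the introduction of \cite{Rez04}), and Eswarathasan--Silberman~\cite{ES} use the corresponding coordinates in higher dimensions to construct quasimodes. For surfaces, Blomer--Brumley--Kontorovich--Templier~\cite{BBKT} and Reznikov--Su~\cite{RS} combine Fourier expansions on distant translates of a cycle with equidistribution or lattice point counting. They obtain finer bounds for individual coefficients, whereas we only need the trivial lattice point bound. Finally, Charron--Pagano~\cite{CP} deduce exponential decay of Fourier coefficients of products of eigenfunctions, at an unspecified rate, from an elliptic equation in one additional variable.

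\subsection{Strategy of proof}

Let $k=n-m$ be the codimension of $Y'$. We average $\phi$ over the spheres of radius $r$ normal to $Y'$, and denote by $u_j(r)$ the $j$-th Fourier coefficient of the resulting function on $Y'$ (see Section~\ref{sec:Tubes}). Then $u_j(0)=c_j$. The volume density at distance $r$ from the cycle is
\begin{equation*}
 J(r)=(\cosh r)^m(\sinh r)^{k-1}.
\end{equation*}
The eigenvalue equation forces $u_j$ to grow at a rate of roughly $\mu_j/\cosh r$ until $r$ is close to $\log\mu_j$. Since
\begin{equation}
 \int_0^\infty\frac{\td r}{\cosh r}=\frac{\pi}{2},\label{eq:Sech}
\end{equation}
this produces the factor $e^{\pi\mu_j}$ in $|u_j|^2$. On the other hand, the $L^2$-mass of $\phi$ in a tube grows no faster than the volume of the tube. Sections~\ref{sec:Lower} and~\ref{sec:Upper} make these two statements precise:

\begin{thmalph}\label{thm:Two}
There are constants $c,C>0$ with the following properties.
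\begin{enumerate}[(1)]
\item If $\mu_j\geq8\sqrt{1+\lambda}$, then
\begin{equation*}
 \int_0^{\log\mu_j}|u_j|^2J\td r\geq c\,\mu_j^{2-k}\,b_j.
\end{equation*}
\item If $R\geq0$, then
\begin{equation*}
 \sum_{j=0}^\infty\int_0^R|u_j|^2J\td r\leq Ce^{(n-1)R}.
\end{equation*}
\end{enumerate}
\end{thmalph}

To deduce Theorem~\ref{thm:Main}, insert (1) into (2) with $R=\log M$. This gives
\begin{equation}
 \sum_{8\sqrt{1+\lambda}\,\leq\,\mu_j\leq M}\mu_j^{2-k}\,b_j\leq c^{-1}CM^{n-1},\qquad M\geq1.\label{eq:Weighted}
\end{equation}
Take $M=2^{l+1}$ and keep the terms with $\mu_j\geq2^l$. The finitely many $j$ with $\mu_j<8\sqrt{1+\lambda}$ only affect the constant, and $(n-1)+(k-2)=2n-m-3$. Hence
\begin{equation}
 \sum_{2^l\leq\mu_j<2^{l+1}}b_j\leq C'\,2^{l(2n-m-3)},\qquad l=0,1,2,\ldots\label{eq:Dyadic}
\end{equation}
The number $2n-m-3$ is positive for $n\geq3$ and zero for $n=2$, so summing over $2^l\leq\sqrt T$ proves Theorem~\ref{thm:Main}.

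\subsection{Concluding remarks}

The inequality~\eqref{eq:Weighted} is also what one gets by combining the two intermediate estimates in the introduction of \cite{MO}. The discrepancy for $n=2$ arises only in the final summation. The appendix serves to show that the logarithm is necessary and plays no part in the proof of Theorem~\ref{thm:Main}.

\section{Tubes around geodesic cycles}\label{sec:Tubes}

We define the functions $u_j$ and find the differential equation they satisfy.

\subsection{Fermi coordinates}

Write $Y=\Gamma\backslash\HH^n$, where
\begin{equation*}
 \HH^n=\{x\in\RR^{n+1}:-x_0^2+x_1^2+\cdots+x_n^2=-1,\ x_0>0\}
\end{equation*}
and $\Gamma\subseteq O(1,n)$ is a discrete group acting freely on $\HH^n$. We regard $\phi$ as a $\Gamma$-invariant function on $\HH^n$. After conjugating $\Gamma$ we have $Y'=\Gamma'\backslash\HH^m$, where $\HH^m=\HH^n\cap(\RR^{m+1}\times\{0\})$ and $\Gamma'$ is the stabilizer of $\HH^m$ in $\Gamma$. In particular $\Gamma'\subseteq O(1,m)\times O(k)$.

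Each point of $\HH^n$ outside $\HH^m$ is uniquely of the form
\begin{equation*}
 x(r,y,\omega)=(y\cosh r,\ \omega\sinh r),\qquad r>0,\ y\in\HH^m,\ \omega\in S^{k-1}.
\end{equation*}
In these coordinates the metric is $\mathrm{d}r^2+\cosh^2r\,g_{\HH^m}+\sinh^2r\,g_{S^{k-1}}$. The volume element is therefore $J(r)\td r\td y\td\omega$, and
\begin{equation}
 \Delta=-\frac1J\,\partial_rJ\partial_r+\frac{\Delta'}{\cosh^2r}+\frac{\Delta_{S^{k-1}}}{\sinh^2r}.\label{eq:Laplacian}
\end{equation}
For $k=1$ the sphere $S^0=\{\pm1\}$ carries the counting measure and $\Delta_{S^0}=0$.

\subsection{The radial equation}

For $r\in\RR$ and $y\in\HH^m$ let
\begin{equation*}
 \Phi(r,y)=\frac{1}{\vol(S^{k-1})}\int_{S^{k-1}}\phi(y\cosh r,\ \omega\sinh r)\td\omega.
\end{equation*}
This function is smooth, it is even in $r$, and $\Phi(0,\cdot)=\phi|_{\HH^m}$. Since $\mathrm{d}\omega$ is $O(k)$-invariant, $\Phi(r,\cdot)$ is $\Gamma'$-invariant and descends to $Y'$. We put
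\begin{equation*}
 u_j(r)=\int_{Y'}\Phi(r,y)\overline{\phi_j(y)}\td y.
\end{equation*}
Now average the equation $\Delta\phi=\lambda\phi$ over $\omega$, which removes the last term of \eqref{eq:Laplacian}, and integrate against $\overline{\phi_j}$. As $\Delta'$ is symmetric on the closed manifold $Y'$, we obtain for $r\geq0$
\begin{equation}
 (Ju_j')'=\Big(\frac{\mu_j^2}{\cosh^2r}-\lambda\Big)Ju_j,\qquad u_j(0)=c_j,\qquad u_j'(0)=0.\label{eq:ODE}
\end{equation}

\section{A differential inequality - exponential bounds}\label{sec:Lower}

Here we prove Theorem~\ref{thm:Two}~(1) by a one-dimensional energy estimate, in the spirit of Agmon's estimates in classically forbidden regions~\cite{Agm82}. About $J$ we only use that it is non-decreasing and that $J(r)\geq r^{k-1}$.

\subsection{The energy}

Put $a=4\sqrt{1+\lambda}$, fix $j$ with $\mu_j\geq2a$, and abbreviate
\begin{equation*}
 u=u_j,\qquad \mu=\mu_j,\qquad s=\log\frac{\mu}{a},\qquad p(r)=\frac{\mu}{\cosh r}.
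\end{equation*}
Then $1/\mu\leq\frac18<s$ and $s+1<\log\mu$. On $[0,s+1]$ we have $p\geq\mu e^{-r}\geq a/e$, so $p^2>2\lambda$. On this interval, therefore,
\begin{equation}
 p^2-\lambda\geq\frac{p^2}{2}\qquad\text{and}\qquad\sqrt{p^2-\lambda}\geq\frac{p^2-\lambda}{p}=p-\frac{\lambda}{p}.\label{eq:Potential}
\end{equation}

Consider the function
\begin{equation*}
 E=J\Re(\overline{u}u')=\tfrac12J\,(|u|^2)'.
\end{equation*}
By \eqref{eq:ODE} we have $E(0)=0$, and on $[0,s+1]$ the inequality of arithmetic and geometric means gives
\begin{equation}
 E'=J\big(|u'|^2+(p^2-\lambda)|u|^2\big)\geq2\sqrt{p^2-\lambda}\,|E|.\label{eq:Energy}
\end{equation}
In particular $E$ is non-decreasing and non-negative on $[0,s+1]$, and so $|u|\geq|c_j|$ there.

\subsection{Proof of Theorem~\ref{thm:Two}~(1)}

On $[0,1/\mu]$ we have $\cosh^2r\leq2$, and hence $p^2-\lambda\geq\mu^2/4$ by \eqref{eq:Potential}. The identity in \eqref{eq:Energy} then yields
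\begin{equation*}
 E(1/\mu)\geq\frac{\mu^2}{4}|c_j|^2\int_0^{1/\mu}r^{k-1}\td r=\frac{\mu^{2-k}}{4k}|c_j|^2.
\end{equation*}
Next, by \eqref{eq:Potential}, \eqref{eq:Sech} and the bounds $p\leq\mu$ and $p\leq2\mu e^{-r}$,
\begin{align*}
 \int_{1/\mu}^s\sqrt{p^2-\lambda}\td r
 &\geq\frac{\pi\mu}{2}-\int_0^{1/\mu}p\td r-\int_s^\infty p\td r-\frac{\lambda\sinh s}{\mu}\\
 &\geq\frac{\pi\mu}{2}-1-2a-\frac{\lambda}{a}\ \geq\ \frac{\pi\mu}{2}-4a.
\end{align*}
Integrating the differential inequality \eqref{eq:Energy} from $1/\mu$ to $s$ we find
\begin{equation*}
 E(s)\geq e^{\pi\mu-8a}E(1/\mu)\geq\frac{e^{-8a}}{4k}\,\mu^{2-k}\,b_j.
\end{equation*}
Finally, $(J|u|^2)'=J'|u|^2+2E\geq2E(s)$ on $[s,s+1]$, so that
\begin{equation*}
 \int_0^{\log\mu}|u|^2J\td r\geq\int_s^{s+1}2(r-s)E(s)\td r=E(s).
\end{equation*}
This is the claim, with $c=e^{-8a}/(4k)$.\qed

\section{Packing of balls - polynomial bounds}\label{sec:Upper}

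It remains to prove Theorem~\ref{thm:Two}~(2). This is the only step which uses that $\phi$ is invariant under the whole group $\Gamma$ and square integrable on $Y$.

\subsection{The mass of a large ball}

Fix $o\in\HH^n$. We write $B_R(x)\subseteq\HH^n$ for the open ball of radius $R$ about $x$, and $V(R)$ for its volume. Note that
\begin{equation*}
 V(R)=\vol(S^{n-1})\int_0^R(\sinh t)^{n-1}\td t\leq\vol(S^{n-1})\,e^{(n-1)R}.
\end{equation*}

\begin{lemma}\label{lem:Packing}
There is $C_0>0$ such that $\int_{B_R(o)}|\phi|^2\leq C_0e^{(n-1)R}$ for all $R>0$.
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ such that the balls $B_\varepsilon(\gamma o)$, $\gamma\in\Gamma$, are pairwise disjoint. If $\gamma x\in B_R(o)$, then $B_\varepsilon(\gamma^{-1}o)\subseteq B_{R+\varepsilon}(x)$. Comparing volumes, we see that each orbit $\Gamma x$ has at most $V(R+\varepsilon)/V(\varepsilon)$ points in $B_R(o)$. Hence
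\begin{equation*}
 \int_{B_R(o)}|\phi|^2\leq\frac{V(R+\varepsilon)}{V(\varepsilon)}\int_Y|\phi|^2.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Two}~(2)}

Since $Y'$ is compact, $\Gamma'$ has a fundamental domain $F\subseteq\HH^m$ contained in some ball $B_{R_0}(o)$. Parseval's identity and the Cauchy--Schwarz inequality give
\begin{equation*}
 \sum_{j=0}^\infty|u_j(r)|^2=\int_F|\Phi(r,y)|^2\td y\leq\frac{1}{\vol(S^{k-1})}\int_F\int_{S^{k-1}}|\phi(x(r,y,\omega))|^2\td\omega\td y.
\end{equation*}
The point $x(r,y,\omega)$ has distance $r$ from $y$, so it lies in $B_{R+R_0}(o)$ if $y\in F$ and $r\leq R$. Multiplying by $J(r)$ and integrating, we obtain
\begin{equation*}
 \sum_{j=0}^\infty\int_0^R|u_j|^2J\td r\leq\frac{1}{\vol(S^{k-1})}\int_{B_{R+R_0}(o)}|\phi|^2.
\end{equation*}
Lemma~\ref{lem:Packing} now completes the proof of Theorem~\ref{thm:Two}, and with it the proof of Theorem~\ref{thm:Main}.\qed

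\appendix

\section{The logarithm in dimension two}\label{sec:Surfaces}

Let $Y$ be the double of a compact hyperbolic pair of pants with geodesic boundary, and let $Y'$ be one of the three boundary geodesics. The reflection $\tau$ exchanging the two halves is an isometry of $Y$ which fixes $Y'$ pointwise. It commutes with $\Delta$, so the infinite-dimensional space of $\tau$-invariant functions in $L^2(Y)$ has a basis of eigenfunctions. Let $\phi\neq0$ be any $\tau$-invariant eigenfunction with eigenvalue $\lambda>0$.

\begin{proposition}\label{prop:Log}
For this choice of $Y$, $Y'$ and $\phi$ there is $c>0$ such that $\sum_{\lambda_j\leq T}b_j\geq c\log T$ for all sufficiently large $T$.
\end{proposition}

We first show that each $u_j$ is concentrated near $s_j=\log\max(1,\mu_j)$. We then use that $\phi$, being periodic, does not decay as $r\to\infty$.

\subsection{An upper bound for the radial functions}

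\begin{lemma}\label{lem:Concentration}
There are $C,\delta>0$ such that $|u_j(r)|^2\leq Cb_je^{-\delta|r-s_j|}$ for all $j$ and all $r\geq0$.
\end{lemma}

\begin{proof}
Write $u,\mu,s,b$ for $u_j,\mu_j,s_j,b_j$, and let $v$ be the column vector with entries $u$ and $u'$. Here $J=\cosh r$.

Suppose first that $\mu\geq1$, and put $N=|u|^2+|Ju'|^2/\mu^2$. By \eqref{eq:ODE} we have $N(0)=be^{-\pi\mu}$ and
\begin{equation*}
 N'=\Big(\frac{2\mu}{J}-\frac{\lambda J}{\mu}\Big)\frac{2\Re(\overline{u}Ju')}{\mu}\leq\Big(\frac{2\mu}{J}+\frac{\lambda J}{\mu}\Big)N.
\end{equation*}
For $0\leq r\leq s$ we have $\int_0^rJ^{-1}\leq\frac\pi2-e^{-r}$ and $\int_0^rJ\leq\mu$. Hence
\begin{equation*}
 |u(r)|^2\leq N(r)\leq b\exp(\lambda-2e^{s-r})\leq be^\lambda e^{-(s-r)},\qquad0\leq r\leq s.
\end{equation*}
Since $J(s)\geq\mu/2$, we also get $|v(s)|^2\leq4N(s)\leq4e^\lambda b$. The bound $|v(s)|^2\leq4e^\lambda b$ holds for $\mu<1$ as well, because then $s=0$.

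Now let $\mu\geq0$ be arbitrary and $r\geq s$. Equation~\eqref{eq:ODE} reads $v'=(A+P(r))v$ with
\begin{equation*}
 A=\begin{pmatrix}0&1\\-\lambda&-1\end{pmatrix},\qquad
 P(r)=\begin{pmatrix}0&0\\\mu^2/\cosh^2r&\ 1-\tanh r\end{pmatrix}.
\end{equation*}
We have $\|P(r)\|\leq6e^{2(s-r)}$, so $\int_s^\infty\|P\|\leq3$. As $\lambda>0$, both eigenvalues of $A$ have negative real part. Thus $\|e^{tA}\|\leq Ke^{-\delta t}$ for $t\geq0$, with $K>0$ and $\delta\in(0,1]$ depending only on $\lambda$. By variation of constants, $g(r)=e^{\delta(r-s)}|v(r)|$ satisfies
\begin{equation*}
 g(r)\leq K|v(s)|+K\int_s^r\|P(t)\|\,g(t)\td t.
\end{equation*}
Gronwall's inequality gives $g(r)\leq Ke^{3K}|v(s)|$, which proves the claim for $r\geq s$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:Log}}

Using the signed distance $r$ from $Y'$, identify the cylinder $\Gamma'\backslash\HH^2$ with $\RR\times Y'$. Its area element is $\cosh r\td r\td y$. The reflection $\tau$ lifts to $(r,y)\mapsto(-r,y)$, so $\phi=\Phi$ on the cylinder.

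Let $d$ be the diameter of a Dirichlet domain for $\Gamma$. Its translates project to a tiling of the cylinder in which every tile has diameter at most $d$ and area $\vol(Y)$, and the integral of $|\phi|^2$ over every tile is $\|\phi\|_{L^2(Y)}^2$. For $L\geq0$ the annulus $[L+d,L+2d]\times Y'$ has area at least $\frac12d\vol(Y')e^L$. The tiles which meet it cover it, and they lie in $[L,L+3d]\times Y'$. By Parseval's identity,
\begin{equation*}
 e^{L+3d}\int_L^{L+3d}\sum_{j=0}^\infty|u_j(r)|^2\td r\geq\int_{[L,L+3d]\times Y'}|\phi|^2\geq\frac{d\vol(Y')e^L}{2\vol(Y)}\|\phi\|_{L^2(Y)}^2.
\end{equation*}
Together with Lemma~\ref{lem:Concentration} this yields a constant $c_1>0$ such that
\begin{equation*}
 \sum_{j=0}^\infty b_je^{-\delta|L-s_j|}\geq c_1\qquad\text{for all }L\geq0.
\end{equation*}
By \eqref{eq:Dyadic}, the sum of the $b_j$ with $s_j$ in an interval of length one is bounded independently of the interval. We can therefore choose $H>0$, independent of $L$, such that the terms with $|s_j-L|>H$ contribute at most $c_1/2$. Consequently
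\begin{equation*}
 \sum_{|s_j-L|\leq H}b_j\geq\frac{c_1}{2}\qquad\text{for all }L\geq0.
\end{equation*}
Summing over those $L\in\{0,3H,6H,\ldots\}$ for which $L+H\leq\frac12\log T$ proves the proposition.\qed

\end{document}
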